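\documentclass[12pt,oneside]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\invp}{[\tfrac{1}{p}]}

\begin{document}

\title{Relative crystalline representations and purity for finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Fix a $p$-adic field $K$ of absolute ramification index $e$, and a relative base ring $R$ over $\cO_K$ in the sense of Brinon. Liu and Moon proved that for $e < p-1$, lattices in crystalline representations of $\pi_1^{\text{\'et}}(\Spec R\invp)$ with Hodge-Tate weights in $[0,1]$ are Tate modules of $p$-divisible groups over $R$. We give a short proof. It starts from the theorem of Brinon and Trihan at the generic point of the special fiber. From there it uses only Raynaud's full faithfulness theorem, basic commutative algebra, and the cohomology of a blow-up.
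\end{abstract}

\section{Introduction} \label{sec:1}

Throughout, $k$ is a perfect field of odd characteristic $p$, and $K$ is a totally ramified extension of $W(k)\invp$ of finite degree $e$, with ring of integers $\cO_K$ and uniformizer $\varpi$. The Galois representations attached to $p$-divisible groups over $\cO_K$ are crystalline and have Hodge-Tate weights in $[0,1]$. By a theorem of Kisin, these two properties characterize them.

\begin{thm} \label{thm:1.1} \emph{(\cite[Corollary 2.2.6]{kisin})}
Every Galois stable $\mathbf{Z}_p$-lattice in a crystalline representation of $\mathrm{Gal}(\overline{K}/K)$ with Hodge-Tate weights in $[0,1]$ is the Tate module of a $p$-divisible group over $\cO_K$.
\end{thm}

Brinon \cite{brinon} defined crystalline representations of $\cG_R \coloneqq \pi_1^{\text{\'et}}(\Spec R\invp)$ for a class of rings $R = R_0\otimes_{W(k)}\cO_K$ which we recall in Section \ref{sec:2.1}. The purpose of this paper is to give a short proof of the following relative form of Theorem \ref{thm:1.1}, due to Liu and Moon.

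\begin{thm} \label{thm:1.2} \emph{(\cite[Theorem 1.2]{liu-moon})}
Assume $e < p-1$. For every $\cG_R$-stable $\mathbf{Z}_p$-lattice $T$ in a crystalline representation of $\cG_R$ with Hodge-Tate weights in $[0,1]$, there is a $p$-divisible group $G_R$ over $R$ whose Tate module is $\cG_R$-equivariantly isomorphic to $T$.
\end{thm}

Let $\cO_L$ be the completion of the discrete valuation ring $R_{(\varpi)}$, and let $L$ be its fraction field. As in \cite{liu-moon}, the starting point is the theorem of Brinon and Trihan \cite{brinon-trihan} that Theorem \ref{thm:1.1} holds over $\cO_L$. The problem is to pass from $\cO_L$ to $R$. We do this one torsion level at a time.

\begin{thm} \label{thm:1.3}
Assume $e < p-1$. Let $H$ be a finite flat commutative group scheme of $p$-power order over $R\invp$. If $H_L$ extends to a finite flat group scheme over $\cO_L$, then $H$ extends to a finite flat group scheme over $R$.
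\end{thm}

\noindent As a by-product, the application to deformation rings which \cite{liu-moon} gives for $\dim R = 2$ holds in every dimension. We explain this in Section \ref{sec:6}.

Several routes to Theorem \ref{thm:1.2} are known. Liu and Moon construct a Kisin module inside the \'etale $\varphi$-module of $T$ and apply the classification of Kim \cite{kim}. To obtain the connection on this module, they use Artin-Schreier systems and the two-dimensional purity theorem of Vasiu and Zink \cite{vasiu-zink}, which itself rests on the classification of finite flat group schemes by Breuil modules. Over smooth formal schemes, one can instead use the prismatic classifications of crystalline local systems \cite{dlms, guo-reinecke} and of $p$-divisible groups \cite{alb}. These reduce the question to the local freeness of an $F$-crystal (cf. \cite[Corollary F]{guo}).

The work closest to ours is that of Gabber and Vasiu \cite{gabber-vasiu}. Their Corollary 1 is a purity theorem for $p$-divisible groups in all dimensions, and together with \cite{brinon-trihan} it also yields Theorem \ref{thm:1.2}. It allows more ramification than we do, including $e = p-1$. In dimension $2$, their proof is \cite{vasiu-zink}. In dimension $3$, they blow up the closed point and use a constancy theorem for truncated Barsotti-Tate groups on open subsets of $\mathbf{P}^2$, proved with the formal-rational functions of Hironaka and Matsumura. In higher dimensions, they use Grothendieck-Messing theory.

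Our proof of Theorem \ref{thm:1.3} uses none of these results, and no Dieudonn\'e theory or deformation theory. The affine algebra of $H$ extends to a reflexive $R$-module, and we must show that this module is locally free. The essential case is dimension $3$, for which there are two ingredients. The first is that blowing up a regular curve strictly decreases the length of the local cohomology $H^2_{\fm}$ of a non-free reflexive module (Lemma \ref{lem:4.1}). By induction on this length, $H$ extends over the blow-up. The second is Raynaud's full faithfulness theorem \cite{raynaud}. For a curve transverse to the special fiber, it forces the extension to be constant on the exceptional divisor, so that it descends.

Some parts of the argument are borrowed. The reduction to a freeness statement on a punctured spectrum, followed by induction on the dimension, is the strategy of \cite[Chapter V, Section 6]{faltings-chai} and \cite{gabber-vasiu}. Hopf algebras are glued along $L$ in \cite[Proposition 5.2]{liu-moon} when $\dim R = 2$. The blow-up of a regular curve occurs in \cite[Lemma 2]{gabber-vasiu}, where it supplies an auxiliary local ring of dimension $2$. Lemma \ref{lem:4.1} is analogous to the classical fact that quadratic transformations of a regular surface decrease the colength of an ideal. Lemma \ref{lem:4.2} is a standard descent criterion for blow-ups, and the hyperplane argument in Proposition \ref{prop:4.4} goes back to Grothendieck \cite{sga2} and Horrocks \cite{horrocks}. What we add is the induction in dimension $3$ (Proposition \ref{prop:4.3}).

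\subsection{Notations}
All base schemes are noetherian, and reflexive or locally free sheaves are assumed to be coherent. Finite flat group schemes are commutative and of $p$-power order. For such a group scheme $H$ over $X$, we regard $\cO_H$ as a locally free $\cO_X$-module. We write $X\invp$ for the locus where $p$ is invertible. An open subset is \textit{large} if its complement has codimension at least $2$.

\section{Relative crystalline representations} \label{sec:2}

\subsection{Base ring} \label{sec:2.1}

The ring $R_0$ is built from $W(k)\langle t_1^{\pm 1}, \ldots, t_m^{\pm 1}\rangle$ in finitely many steps. Each step is the $p$-adic completion of an \'etale algebra or of a localization, or the completion along an ideal that contains $p$. Following \cite{brinon}, we require that $R_0/pR_0$ be geometrically integral over $k$, and that $W(k)\langle t_1^{\pm 1}, \ldots, t_m^{\pm 1}\rangle \to R_0$ have geometrically regular fibers if $\dim R_0 \geq 2$. We put $R = R_0\otimes_{W(k)}\cO_K$. In \cite{liu-moon} it is further assumed that $R_0/pR_0$ is factorial and that $R_0$ is formally of finite type over a Cohen ring. Our proofs of Theorems \ref{thm:1.2} and \ref{thm:1.3} do not need these two assumptions.

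\begin{defn} \label{defn:2.1}
A flat $\cO_K$-scheme is \textit{good} if it is integral and regular and its special fiber is regular. A \textit{good local ring} is a regular local $\cO_K$-algebra $(S, \fm)$ with $\varpi \in \fm \setminus \fm^2$.
\end{defn}

\noindent The local rings of a good scheme at the points of its special fiber are good. If $S$ is a good local ring of dimension $n$, then $\varpi$ belongs to a regular system of parameters $\varpi, x_2, \ldots, x_n$. The quotient $S/(x_2, \ldots, x_n)$ is then a discrete valuation ring with uniformizer $\varpi$, so it has mixed characteristic and absolute ramification index $e$.

Each of the steps above preserves the property of being noetherian, $p$-adically complete, $p$-torsion free, and regular modulo $p$. Hence $R$ is noetherian, $\varpi$-adically complete and flat over $\cO_K$, and $R/\varpi R = R_0/pR_0$ is a regular domain. As every maximal ideal of $R$ contains $\varpi$, the scheme $\Spec R$ is regular and connected. It is therefore good.

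\subsection{Restriction to the generic point of the special fiber} \label{sec:2.2}

Let $B_{\mathrm{cris}}(R)$ be the period ring of \cite{brinon}. For a finite free $\mathbf{Z}_p$-representation $T$ of $\cG_R$, put $D_{\mathrm{cris}}(T) = \mathrm{Hom}_{\cG_R}(T, B_{\mathrm{cris}}(R))$. One calls $T$ \textit{crystalline} if the natural map
\[
D_{\mathrm{cris}}(T)\otimes_{R_0\invp} B_{\mathrm{cris}}(R) \longrightarrow T^{\vee}\otimes_{\mathbf{Z}_p} B_{\mathrm{cris}}(R)
\]
is bijective. The Hodge-Tate weights are the jumps of the filtration on $D_{\mathrm{cris}}(T)\otimes_{R_0}R$, so that $\mathbf{Z}_p(1)$ has weight $1$.

A choice of compatible geometric points gives a homomorphism $\mathrm{Gal}(\overline{L}/L) \to \cG_R$ and a map $B_{\mathrm{cris}}(R) \to B_{\mathrm{cris}}(\cO_L)$ respecting Galois actions and filtrations. Extending scalars in the isomorphism above shows, as usual, that a crystalline representation of $\cG_R$ restricts to a crystalline representation of $\mathrm{Gal}(\overline{L}/L)$ with the same weights. The residue field of $L$ has the finite $p$-basis $t_1, \ldots, t_m$, so the following theorem applies to $L$.

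\begin{thm} \label{thm:2.2} \emph{(\cite[Theorem 6.10]{brinon-trihan})}
Let $L$ be a complete discretely valued field of characteristic $0$ whose residue field has characteristic $p > 2$ and a finite $p$-basis. Every Galois stable $\mathbf{Z}_p$-lattice in a crystalline representation of $\mathrm{Gal}(\overline{L}/L)$ with Hodge-Tate weights in $[0,1]$ is the Tate module of a $p$-divisible group over $\cO_L$.
\end{thm}

\noindent The proof of Theorem \ref{thm:1.2} needs no further $p$-adic Hodge theory.

\section{Reflexive sheaves and finite flat group schemes} \label{sec:3}

Let $X$ be a regular integral scheme, and let $j\colon U \hookrightarrow X$ be a large open subset. We use the following standard facts (cf. \cite[Section 1]{hartshorne}).
\begin{itemize}
\item The kernel of a map of locally free sheaves on $X$ is reflexive.
\item A reflexive sheaf $\cF$ on $X$ satisfies $\cF = j_*j^*\cF$. So a locally free sheaf $\mathcal{A}$ on $U$ has a unique reflexive extension to $X$, namely $j_*\mathcal{A}$. It is the double dual of any coherent extension.
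\item A reflexive module over a regular local ring of dimension $n \geq 2$ has depth at least $2$, hence projective dimension at most $n-2$. In particular, a reflexive sheaf is free at all points of codimension at most $2$.
\end{itemize}

\begin{lem} \label{lem:3.1}
Let $H$ be a finite flat group scheme over $U$, and let $U' \supset U$ be the open subset on which $j_*\cO_H$ is locally free. Then $H$ extends to a finite flat group scheme $H'$ over $U'$ with $\cO_{H'} = (j_*\cO_H)|_{U'}$.
\end{lem}

\begin{proof}
The tensor powers of $j_*\cO_H$ are locally free on $U'$, so maps between them extend uniquely from $U$ to $U'$. Thus the structure maps of the Hopf algebra $\cO_H$ extend, and the identities among them remain valid.
\end{proof}

The bound on the ramification enters only through the next theorem.

\begin{thm} \label{thm:3.2} \emph{(\cite[Corollaire 3.3.6]{raynaud})}
Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$ with absolute ramification index less than $p-1$. Then the functor $H \mapsto H_{V\invp}$ on finite flat group schemes over $V$ is fully faithful.
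\end{thm}

\noindent Here $V$ need not be complete and its residue field is arbitrary. Indeed, the integrality of a map of Hopf algebras can be tested over a complete extension of $V$ with the same uniformizer and algebraically closed residue field.

\begin{lem} \label{lem:3.3}
Assume $e < p-1$, and let $X$ be a good scheme.
\begin{enumerate}
\item[(1)] The functor $H \mapsto H_{X\invp}$ on finite flat group schemes over $X$ is fully faithful.
\item[(2)] A sequence $0 \to H' \to H \to H'' \to 0$ of finite flat group schemes over $X$ is exact if it is exact over $X\invp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A homomorphism $H \to H'$ over $X\invp$ gives a rational section of the locally free sheaf $\mathcal{H}om(\cO_{H'}, \cO_H)$. By Theorem \ref{thm:3.2}, this section is regular at the generic points of the special fiber. It is thus defined on a large open subset, and hence on $X$. The extension is unique and respects the Hopf algebra structures, since $X\invp$ is dense.

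(2) Suppose first that $X = \Spec V$ for a discrete valuation ring $V$ with uniformizer $\varpi$. Let $H_1$ be the schematic closure of $H'_{V\invp}$ in $H$. The maps $H' \to H_1$ and $H/H_1 \to H''$ are isomorphisms over $V\invp$, hence over $V$ by Theorem \ref{thm:3.2}.

In general, the local ring of $X$ at a point of the special fiber has such a ring $V$ as a quotient. So the sequence is exact over the residue field of every point of $X$. Then $H' \to H$ is a closed immersion by Nakayama's lemma, and $H \to H''$ is faithfully flat by the fiberwise criterion. The closed immersion $H' \to \ker(H \to H'')$ is an isomorphism because both sides are finite flat of the same order.
\end{proof}

\section{Extension across a closed point} \label{sec:4}

We begin with two lemmas on modules, in which no group scheme appears. For a reflexive module $A$ over a regular local ring $(S, \fm)$ of dimension $3$, put
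\[
\delta(A) \coloneqq \length_S H^2_{\fm}(A).
\]
Since $H^i_{\fm}(S) = 0$ for $i \leq 2$, any exact sequence $0 \to A \to S^a \to S^b \to Q \to 0$ gives $H^2_{\fm}(A) \cong H^0_{\fm}(Q)$, and so
\begin{equation} \label{eq:4.1}
\delta(A) = \length_S H^0_{\fm}(Q).
\end{equation}

Now let $S$ be a good local ring of dimension $3$, with residue field $\kappa$, punctured spectrum $U$, and regular parameters $\varpi, x, y$. Put $V = S/(x,y)$, and let $\pi\colon Y \to \Spec S$ be the blow-up of the ideal $(x,y)$. Its closed fiber $C$ and its exceptional divisor $D$ are
\[
C = \mathbf{P}^1_{\kappa} \ \subset\ D = \mathbf{P}^1_V \ \subset\ Y,
\]
and the ideal sheaf of $D$ is $\cO_Y(1)$. Every closed point $z$ of $Y$ lies on $C$, since $\pi$ is proper. As $D$ is a Cartier divisor and $\cO_{D,z}$ is a good local ring of dimension $2$, the ring $\cO_{Y,z}$ is a good local ring of dimension $3$. In particular, $Y$ is regular. The open subset $Y \setminus C = \pi^{-1}(U)$ is large.

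The scheme $Y$ is the hypersurface $xT_1 = yT_0$ in $\mathbf{P}^1_S$. The exact sequence $0 \to \cO_{\mathbf{P}^1_S}(-1) \to \cO_{\mathbf{P}^1_S} \to \cO_Y \to 0$ gives $H^0(Y, \cO_Y) = S$ and $H^1(Y, \cO_Y) = 0$. Coherent sheaves on $Y$ have no $H^2$, as $Y$ is separated and covered by two affine open subsets. Therefore
\begin{equation} \label{eq:4.2}
H^1(Y, \mathcal{K}) = 0 \quad \text{for every coherent quotient } \mathcal{K} \text{ of a free sheaf } \cO_Y^a.
\end{equation}

Let $A$ be a reflexive $S$-module. It is locally free on $U$. Its dual $A^*$ has a resolution $0 \to S^b \to S^a \to A^* \to 0$, and dualizing gives an exact sequence
\begin{equation} \label{eq:4.3}
0 \longrightarrow A \longrightarrow S^a \stackrel{\alpha}{\longrightarrow} S^b \longrightarrow E \longrightarrow 0
\end{equation}
in which $E = \mathrm{Ext}^1_S(A^*, S)$ has finite length. By (\ref{eq:4.1}), $\delta(A) = \length_S E < \infty$. If $E = 0$, then $\alpha$ splits and $A$ is free. Define a reflexive sheaf $\cF$ on $Y$ by the exact sequence
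\begin{equation} \label{eq:4.4}
0 \longrightarrow \cF \longrightarrow \cO_Y^a \stackrel{\pi^*\alpha}{\longrightarrow} \cO_Y^b \longrightarrow \pi^*E \longrightarrow 0.
\end{equation}
Then $H^0(Y, \cF) = \ker\alpha = A$. Over $U$ the map $\alpha$ is surjective, so its kernel commutes with base change there. Hence $\cF$ is the reflexive extension to $Y$ of the locally free sheaf $(\pi^*A)|_{Y \setminus C}$.

\begin{lem} \label{lem:4.1}
If $A$ is not free, then $\delta(\cF_z) < \delta(A)$ for every closed point $z$ of $Y$.
\end{lem}

\begin{proof}
Let $N \subset H^0(Y, \pi^*E)$ be the module of sections supported at $z$. Applying (\ref{eq:4.1}) to the stalk of (\ref{eq:4.4}) at $z$, we get
\[
\delta(\cF_z) = \length_{\cO_{Y,z}} N \leq \length_S N.
\]
By (\ref{eq:4.2}) for the image of $\pi^*\alpha$, the map $S^b \to H^0(Y, \pi^*E)$ is surjective. It factors through $E$, so
\[
\length_S H^0(Y, \pi^*E) \leq \length_S E = \delta(A).
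\]
It remains to see that $N \neq H^0(Y, \pi^*E)$. Since $E \neq 0$, there is a surjection $E \to \kappa$. An element of $E$ lifting $1$ gives a section of $\pi^*E$ whose image in $\pi^*\kappa = \cO_C$ is $1$. This section is non-zero at every point of $C$, so it does not lie in $N$.
\end{proof}

\begin{lem} \label{lem:4.2}
If $\cF$ is locally free and $\cF|_D \cong \cO_D^r$, then $A$ is free.
\end{lem}

\begin{proof}
For $i \geq 0$ we have exact sequences
\[
0 \longrightarrow \cF(i+1) \longrightarrow \cF(i) \longrightarrow \cO_D(i)^r \longrightarrow 0,
\]
and $H^1(D, \cO_D(i)) = 0$. So the maps $H^1(Y, \cF(i+1)) \to H^1(Y, \cF(i))$ are surjective. These groups vanish for large $i$ by Serre's theorem, hence $H^1(Y, \cF(1)) = 0$. A basis of $\cF|_D$ therefore lifts to a map $\cO_Y^r \to \cF$. This map is an isomorphism by Nakayama's lemma, because $D$ contains all closed points of $Y$. Thus $A = H^0(Y, \cF) \cong S^r$.
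\end{proof}

For the rest of the paper, we assume $e < p-1$.

\begin{prop} \label{prop:4.3}
Let $S$ be a good local ring of dimension $3$, and let $H$ be a finite flat group scheme over its punctured spectrum $U$. Then the reflexive $S$-module $A = H^0(U, \cO_H)$ is free.
\end{prop}

\begin{proof}
Suppose not. Among all pairs $(S, H)$ for which $A$ is not free, choose one with $\delta(A)$ minimal. Form $Y$ and $\cF$ as above. The pullback $\pi^*H$ is a finite flat group scheme over $Y \setminus C$, and $\cF$ is the reflexive extension of $\cO_{\pi^*H}$. By Lemma \ref{lem:3.1}, $\pi^*H$ extends to a finite flat group scheme $\widetilde{H}$ over the open subset $Y'$ on which $\cF$ is locally free, with $\cO_{\widetilde{H}} = \cF|_{Y'}$.

We claim that $Y' = Y$. The generic point of $C$ has codimension $2$, so $Y'$ contains every non-closed point of $Y$. Let $z$ be a closed point. Then $\widetilde{H}$ restricts to the punctured spectrum $U_z$ of the good local ring $\cO_{Y,z}$, and $H^0(U_z, \cO_{\widetilde{H}}) = \cF_z$ by reflexivity. By Lemma \ref{lem:4.1} and the minimality of $\delta(A)$, the module $\cF_z$ is free. This proves the claim.

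Next we restrict $\widetilde{H}$ to $D = \mathbf{P}^1_V$. The morphism $\pi$ contracts $D\invp$ to the point $\Spec V\invp$ of $U$, so $\widetilde{H}_{D\invp}$ is the pullback of $H_{V\invp}$. Let $H_0$ be the pullback of $\widetilde{H}$ along a section $\Spec V \to D$. Its generic fiber is $H_{V\invp}$. Thus $\widetilde{H}_D$ and $H_0\times_V D$ are isomorphic over $D\invp$. Since $D$ is good, they are isomorphic over $D$ by Lemma \ref{lem:3.3} (1). In particular, $\cF|_D \cong \cO_{H_0}\otimes_V \cO_D$ is free. By Lemma \ref{lem:4.2}, $A$ is free, which is a contradiction.
\end{proof}

\begin{prop} \label{prop:4.4}
Let $(S, \fm)$ be a good local ring of any dimension $n \geq 2$, and let $H$ be a finite flat group scheme over its punctured spectrum $U$. Then $A = H^0(U, \cO_H)$ is a free $S$-module.
\end{prop}

\begin{proof}
We use induction on $n$. For $n = 2$ every reflexive module is free, and the case $n = 3$ is Proposition \ref{prop:4.3}. Let $n \geq 4$, and choose $x$ such that $\varpi, x$ are part of a regular system of parameters. Then $S' = S/xS$ is good. Let $U'$ be its punctured spectrum, and let $H'$ be the restriction of $H$ to $U'$. By induction $\cO_{H'}$ is free, say of rank $r$. Since $\dim S' \geq 3$, we get $H^1(U', \cO_{H'}) \cong H^2_{\fm}(S')^r = 0$. So multiplication by $x$ on $\cO_H$ gives an exact sequence
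\[
0 \to A/xA \to H^0(U', \cO_{H'}) \to H^1(U, \cO_H) \stackrel{x}{\to} H^1(U, \cO_H) \to 0.
\]
By local duality \cite[Section 3.5]{bruns-herzog}, $H^1(U, \cO_H) = H^2_{\fm}(A)$ is the Matlis dual of $\mathrm{Ext}^{n-2}_S(A, S)$. The latter has finite length, because $A$ is locally free on $U$. Nakayama's lemma now gives $H^1(U, \cO_H) = 0$. Hence $A/xA \cong (S')^r$. So $A$ has depth $n$ and is free.
\end{proof}

\begin{rem} \label{rem:4.5}
The following example shows what the group structure contributes in dimension $3$. Let $A$ be the kernel of $(\varpi, x, y)\colon S^3 \to S$, so that $\delta(A) = 1$. Then $\cF$ is locally free by Lemma \ref{lem:4.1}, and it is free on $D\invp$. By Lemma \ref{lem:4.2}, it is not free on $D$. Raynaud's theorem excludes this behavior for Hopf algebras.
\end{rem}

\section{Proof of the main theorem} \label{sec:5}

We first treat finite flat group schemes.

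\begin{proof}[Proof of Theorem \ref{thm:1.3}]
Let $F = \mathrm{Frac}(R)$. Write $H = \Spec B$, and let $\Lambda \subset B\otimes_R L$ be the Hopf algebra of a finite flat extension of $H_L$ to $\cO_L$. Since $B\otimes_R F$ is dense in $B\otimes_R L$, the lattice $\Lambda$ has an $\cO_L$-basis $b_1, \ldots, b_r$ contained in $B\otimes_R F$. In this basis, the structure constants of the Hopf algebra lie in $F \cap \cO_L = R_{(\varpi)}$.

Every non-zero element of $R$ is a power of $\varpi$ times an element outside $\varpi R$. So we can choose $f \in R \setminus \varpi R$ such that the structure constants lie in $R[\frac{1}{f}]$ and the $b_i$ form a basis of $B[\frac{1}{f}]$ over $R[\frac{1}{pf}]$. Then $\bigoplus_i R[\frac{1}{f}]\, b_i$ is a Hopf algebra. Gluing its spectrum to $H$, we extend $H$ to a finite flat group scheme over
\[
U = \Spec R\invp \cup \Spec R[\tfrac{1}{f}].
\]
This open subset of $X = \Spec R$ is large, as $\varpi R$ is a prime ideal not containing $f$.

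Let $\mathcal{A}$ be the reflexive extension of $\cO_H$ from $U$ to $X$. By Lemma \ref{lem:3.1}, we may enlarge $U$ to the locus where $\mathcal{A}$ is locally free. Suppose that $U \neq X$, and let $z$ be a generic point of $X \setminus U$. Then $\cO_{X,z}$ is a good local ring of dimension at least $2$, and its punctured spectrum $U_z$ maps into $U$. By Proposition \ref{prop:4.4}, $\mathcal{A}_z = H^0(U_z, \cO_H)$ is free, which contradicts $z \notin U$. Hence $U = X$.
\end{proof}

The next lemma is due to Moon \cite[Theorem 1.2]{moon}, who proved it using Kisin modules. It also follows directly from Lemma \ref{lem:3.3}.

\begin{lem} \label{lem:5.1}
Let $G$ be a $p$-divisible group over $R\invp$. If each $G[p^n]$ extends to a finite flat group scheme $G_n$ over $R$, then the $G_n$ form a $p$-divisible group over $R$ extending $G$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:3.3}, the inclusion $G[p^n] \to G[p^{n+1}]$ and the map $p^n\colon G[p^{n+1}] \to G[p]$ extend to an exact sequence
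\[
0 \longrightarrow G_n \longrightarrow G_{n+1} \longrightarrow G_1 \longrightarrow 0.
\]
The composite of $G_{n+1} \to G_1$ with the closed immersion $G_1 \to G_{n+1}$ is multiplication by $p^n$, since this holds over $R\invp$. Thus $G_n = G_{n+1}[p^n]$. Finally, $G_n$ has order $p^{nh}$, where $h$ is the height of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
The finite $\cG_R$-modules $p^{-n}T/T$ define an \'etale $p$-divisible group $G$ over $R\invp$ with Tate module $T$. By Section \ref{sec:2.2}, $T$ is a crystalline representation of $\mathrm{Gal}(\overline{L}/L)$ with Hodge-Tate weights in $[0,1]$. So $G_L$ extends to a $p$-divisible group over $\cO_L$ by Theorem \ref{thm:2.2}. By Theorem \ref{thm:1.3}, each $G[p^n]$ extends to a finite flat group scheme over $R$. By Lemma \ref{lem:5.1}, $G$ extends to a $p$-divisible group $G_R$ over $R$. Then $T_p(G_R) = T_p(G) \cong T$ as $\cG_R$-representations.
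\end{proof}

\section{Application to deformation rings} \label{sec:6}

In this section we impose the two further assumptions of \cite{liu-moon} mentioned in Section \ref{sec:2.1}. The Tate module of a $p$-divisible group over $R$ is then crystalline with Hodge-Tate weights in $[0,1]$ by \cite{kim}. Fix an absolutely irreducible representation of $\cG_R$ over $\mathbf{F}_p$. By \cite[Theorem 2.3]{smit}, it has a universal deformation $M$, which is a finite free module over a profinite local $\mathbf{Z}_p$-algebra $A_{\mathrm{univ}}$.

For $\dim R = 2$, the following statement is \cite[Theorem 6.2]{liu-moon}. Theorem \ref{thm:1.3} makes the argument of Ramakrishna \cite{ramakrishna} available in every dimension. One could also deduce the statement from \cite{gabber-vasiu}.

\begin{thm} \label{thm:6.1}
Assume $e < p-1$. There is a closed ideal $\mathfrak{a} \subset A_{\mathrm{univ}}$ with the following property. A continuous homomorphism $f$ from $A_{\mathrm{univ}}$ to a finite flat $\mathbf{Z}_p$-algebra $A$ kills $\mathfrak{a}$ if and only if $M_f \coloneqq M\otimes_{A_{\mathrm{univ}}, f}A$ is crystalline with Hodge-Tate weights in $[0,1]$.
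\end{thm}

\begin{proof}
Call a finite $\cG_R$-module \textit{flat} if it comes from a finite flat group scheme over $R$. By Theorem \ref{thm:1.3}, this can be tested over $\cO_L$. Taking schematic closures there, we see that flat modules are stable under submodules, quotients and finite direct sums. So the set $\Sigma$ of open ideals $I \subset A_{\mathrm{univ}}$ with $M/IM$ flat is stable under finite intersections and under passing to larger ideals. Put $\mathfrak{a} = \bigcap_{I \in \Sigma} I$. By compactness, an open ideal lies in $\Sigma$ exactly when it contains $\mathfrak{a}$.

Let $I_n = f^{-1}(p^nA)$. The module $M_f/p^nM_f$ contains $M/I_nM$ and is a quotient of a finite sum of copies of it. Hence $f(\mathfrak{a}) = 0$ if and only if $M_f/p^nM_f$ is flat for all $n$. By Lemma \ref{lem:5.1}, this holds if and only if $M_f$ is the Tate module of a $p$-divisible group over $R$. We conclude by Theorem \ref{thm:1.2} and its converse recalled above.
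\end{proof}

\end{document}
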